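\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb, enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\E{\mathcal{E}}
\def\B{\mathcal{B}}
\def\K{\mathcal{K}}
\def\X{\mathcal{X}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\T{\mathbb{T}}
\def\Alg{\mathfrak{A}}
\def\cont{\mathfrak{c}}
\def\Pm{\mathcal{P}}
\def\Pe{\mathcal{P}_{\mathrm{ext}}}
\def\covM{\mathrm{cov}(\mathcal{M})}
\def\covN{\mathrm{cov}(\mathcal{N})}
\def\nonN{\mathrm{non}(\mathcal{N})}
\def\esssup[#1]{#1\text{-}\mathrm{ess\,sup}}

\begin{document}
\title{Dual representations of sublinear expectations and the scope of quasi-sure aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}
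\maketitle

\begin{abstract}
We show that Cohen's dual representation of a conditional sublinear expectation holds with no assumption on the measurable space or on the test measures. For aggregation, on the other hand, his Hahn property is necessary: on a countably generated space it is equivalent to aggregation, to the existence of quasi-sure essential suprema, and to the principle that stability under pasting implies consistency. We then remove the separability condition of Soner, Touzi and Zhang. If the real line is not a union of fewer than continuum many meagre sets, aggregation holds over all extremal laws of continuous local martingales, and the $G$-expectation in its strong formulation is time consistent on all integrable random variables. Some such axiom is needed, as both conclusions are independent of ZFC.
\end{abstract}

\section{Introduction}
An agent who does not know which probability measure describes the world may evaluate a payoff by its largest expectation over a family $\Theta$ of test measures. To act over time, the agent also needs a conditional version of this evaluation. If $\Theta$ has no dominating measure, the classical conditional expectations are each defined up to their own null sets, and it is not clear how to take their supremum. More generally, one would like to \emph{aggregate} random variables given separately under each measure into a single random variable. The standard example is a martingale with uncertain volatility, as in Peng's $G$-expectation \cite{Peng}.

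Soner, Touzi and Zhang \cite{STZ} prove an aggregation theorem for volatilities in a `separable' class. Cohen \cite{Cohen} isolates a condition which makes sense in any space, the Hahn property. From it he derives essential suprema, aggregation, a dual representation of the conditional sublinear expectation, and an equivalence between consistency and pasting. This leaves open which of these conclusions need the Hahn property, and whether it holds when all volatility processes are allowed.

There has been progress on the first question. Liebrich, Maggis and Svindland \cite{LMS} show that aggregation is equivalent to the conjunction of two conditions, the existence of essential suprema and a support condition which they call class (S). Klein and K\"ostenberger \cite{KK} relate class (S) to the Hahn property under additional assumptions, namely that the supports can be taken strictly disjoint and that each test measure is carried by countably many of them.

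A different approach avoids aggregation by working with analytic sets, as in Nutz and van Handel \cite{NvH}, Neufeld and Nutz \cite{NN} and Bartl \cite{Bartl}. This covers all volatility processes, but only upper semianalytic payoffs, which do not form a linear space. Particular families, such as stochastic integrals, can be aggregated using medial limits, whose existence requires a set-theoretic assumption (Nutz \cite{Nutz}).

In this paper we answer both questions. We shall show that the dual representation holds for every $\Theta$ on every measurable space (Theorem \ref{thm:rep}), as does the passage from consistency to pasting (Theorem \ref{thm:pasting}). On a countably generated space, each of the three remaining conclusions is equivalent to the Hahn property (Theorem \ref{thm:equiv}). In particular, for the completed $\sigma$-algebras of \cite{Cohen}, the existence of essential suprema already implies class (S) and both of the additional assumptions of \cite{KK}.

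For uncertain volatility, we show that each extremal law of a continuous local martingale lives on a Borel set on which it dominates all other local martingale laws (Lemma \ref{lem:support}). Under an axiom weaker than the continuum hypothesis, this gives the Hahn property for all extremal laws at once, with no separability or uniqueness assumption (Theorem \ref{thm:positive}). One would like to dispense with the axiom, but we prove that this is impossible (Theorem \ref{thm:negative} and Corollary \ref{cor:independent}). The closest precedent for these last results is the work of De Pauw \cite{DePauw} on Hausdorff measures, and we indicate below where we use its methods.

\section{Sublinear expectations}
We work in ZFC, and any further axiom will be stated where it is used. Let $\Theta$ be a nonempty set of probability measures on a measurable space $(\Omega,\F)$, and let $\G\subseteq\F$ be a $\sigma$-algebra. We write $\Theta|_\G$ for the set of restrictions $\theta|_\G$, and $\G^\theta$ for the completion of $\G$ under $\theta|_\G$. We put
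\[\G^\Theta=\bigcap_{\theta\in\Theta}\G^\theta,\qquad \E(X)=\sup_{\theta\in\Theta}E_\theta[X].\]
A set is \emph{polar} if it is null for every $\theta\in\Theta$, and \emph{quasi-surely} (q.s.) means outside a polar set. The space $L^1(\E;\G)$ consists of the real $\G^\Theta$-measurable $X$ with $\E(|X|)<\infty$. Other functions may take values in $[-\infty,\infty]$. For a measure $\theta$, we write $I_A\theta$ for $\theta(A\cap\cdot)$.

A \emph{quasi-sure essential supremum} of a family of $\G^\Theta$-measurable functions is its least upper bound among such functions, for the q.s.\ order. Under a single measure the essential supremum always exists and is the supremum of a countable subfamily, which can be taken increasing if the family is upward directed (see \cite[Appendix A]{FS}).

\subsection{Conditional sublinear expectations}
We use the notion of consistency of \cite{Cohen}.

\begin{definition}\label{def:consistent}
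We call $\E$ \emph{$\G$-consistent} if there is a map $\E_\G:L^1(\E;\F)\to L^1(\E;\G)$ such that, for all $X\in L^1(\E;\F)$, $Y\in L^1(\E;\G)$ and $A\in\G^\Theta$,
\begin{enumerate}[(i)]
\item $\E(\E_\G(X))=\E(X)$,
\item $\E_\G(I_AX)=I_A\E_\G(X)$ q.s.,
\item $\E_\G(Y)=Y$ and $\E_\G(X+Y)=\E_\G(X)+Y$ q.s.,
\item $\E_\G$ is q.s.\ monotone and subadditive,
\item $\E_\G(\lambda X)=\lambda^+\E_\G(X)+\lambda^-\E_\G(-X)$ q.s., for every real $\G^\Theta$-measurable $\lambda$ with $\lambda X\in L^1(\E;\F)$.
\end{enumerate}
\end{definition}

\subsection{Supports and aggregation}
\begin{definition}
A set $S_\theta\in\G^\Theta$ is a \emph{minimal support} of $\theta\in\Theta$ on $\G$ if $\theta(S_\theta)=1$ and every $\theta$-null subset of $S_\theta$ in $\G^\Theta$ is polar.
\end{definition}
These are the order supports of \cite{LMS}. Passing to a subset of full measure, we can always take $S_\theta\in\G$. The second requirement then says that $\psi|_\G\ll\theta|_\G$ on $S_\theta$ for every $\psi\in\Theta$. Minimal supports need not exist, so we formulate aggregation without them.

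\begin{definition}
A family $\{X^\theta\}_{\theta\in\Theta}$ of $\G$-measurable functions is \emph{compatible} if, for all $\theta,\theta'\in\Theta$, we have $X^\theta=X^{\theta'}$ almost everywhere for the measure $\theta|_\G\wedge\theta'|_\G$. We say that $\Theta$ has the \emph{aggregation property on $\G$} if for every compatible family there is a $\G^\Theta$-measurable $Y$ with $Y=X^\theta$ $\theta$-a.s.\ for all $\theta$.
\end{definition}
When minimal supports exist, compatibility means that $X^\theta=X^{\theta'}$ $\theta$-a.s.\ on $S_\theta\cap S_{\theta'}$, which is the condition used in \cite{Cohen}. Allowing $\G^\theta$-measurable $X^\theta$ makes no difference, as we can pass to versions.

\section{Representing the conditional expectation}
In this section there is no standing assumption on $(\Omega,\F)$, $\G$ or $\Theta$.

\subsection{A dual representation}
\begin{definition}
A \emph{majorant} of $X\in L^1(\E;\F)$ on $\G$ is a $\G^\Theta$-measurable function $Y$ such that
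\[Y\geq E_\theta[X|\G]\quad\theta\text{-a.s.\ for every }\theta\in\Theta.\]
A majorant which is q.s.\ below every other is called the \emph{envelope} of $X$, and is denoted by $X^*$ or $\esssup[\Theta]_{\theta\in\Theta}E_\theta[X|\G]$.
\end{definition}

\begin{remark}\label{rem:same}
Suppose each $\theta$ has a minimal support. As in \cite{Cohen}, let $E_{\theta|\Theta}[X|\G]$ equal $E_\theta[X|\G]$ on $S_\theta$ and $-\infty$ elsewhere. Then $Y$ is a majorant exactly when $Y\geq E_{\theta|\Theta}[X|\G]$ q.s.\ for all $\theta$. Hence the envelope is the quasi-sure essential supremum of these functions, which is the expression in Cohen's representation theorem.
\end{remark}

\begin{theorem}\label{thm:rep}
The expectation $\E$ is $\G$-consistent if and only if every $X\in L^1(\E;\F)$ has an envelope and $\E(X^*)\leq\E(X)$. In this case
\[\E_\G(X)=\esssup[\Theta]_{\theta\in\Theta}E_\theta[X|\G]\qquad q.s.\]
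\end{theorem}
\begin{proof}
Suppose $\E_\G$ satisfies (i)--(iii) of Definition \ref{def:consistent}. For $A\in\G^\Theta$ and $\theta\in\Theta$,
\[E_\theta[I_A(X-\E_\G(X))]\leq\E\big(I_A(X-\E_\G(X))\big)=\E\big(I_A\E_\G(X-\E_\G(X))\big)=0,\]
so $\E_\G(X)$ is a majorant. (This step is from \cite{Cohen}, where it is credited to Delbaen.) Given any majorant $Y$, the function $Y'=Y\wedge\E_\G(X)$ is also a majorant. Since $|Y'|\leq E_\theta[|X|\,|\G]+|\E_\G(X)|$ $\theta$-a.s.\ for each $\theta$, it lies in $L^1(\E;\G)$ after a change on a polar set. Therefore
\[\E(\E_\G(X)-Y')=\E(X-Y')=\sup_\theta E_\theta\big[E_\theta[X|\G]-Y'\big]\leq0.\]
As $\E_\G(X)-Y'\geq0$ q.s., it vanishes q.s. Thus $\E_\G(X)\leq Y$ q.s., so $\E_\G(X)=X^*$ and $\E(X^*)=\E(X)$.

Conversely, suppose envelopes exist and $\E(X^*)\leq\E(X)$. For each $\theta$ we have $E_\theta[(X^*)^-]\leq E_\theta[X^-]$, so $\E(|X^*|)\leq\E(X)+2\E(X^-)$, and we may take $X^*\in L^1(\E;\G)$. Put $\E_\G(X)=X^*$. Since $E_\theta[X^*]\geq E_\theta[X]$, (i) holds. Properties (iii) and (iv) follow because $Y\in L^1(\E;\G)$ is its own envelope, adding $Y$ translates the set of majorants, a majorant of $X$ is a majorant of any smaller variable, and a sum of majorants is a majorant of the sum.

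Now let $\lambda\geq0$ be as in (v). Then $\lambda X^*$ is a majorant of $\lambda X$. If $Y$ is another, then $Y\geq0$ q.s.\ on $\{\lambda=0\}$, and the function equal to $Y/\lambda$ on $\{\lambda>0\}$ and to $X^*$ elsewhere is a majorant of $X$. Hence $Y\geq\lambda X^*$ q.s., that is, $(\lambda X)^*=\lambda X^*$. This gives (ii), and (v) follows by applying it separately on $\{\lambda\geq0\}$ and $\{\lambda<0\}$.
\end{proof}

\begin{corollary}\label{cor:tower}
If $\E$ is consistent for both $\G$ and $\G'\subseteq\G$, then $\E_{\G'}\circ\E_\G=\E_{\G'}$ q.s.
\end{corollary}
\begin{proof}
The composition satisfies (i)--(iii) for $\G'$, and only these were used to identify the conditional expectation with the envelope.
\end{proof}

\subsection{Consistency and pasting}
\begin{definition}
Let $\theta,\theta'$ be probability measures on $\F$ and let $A\in\G$, with $\theta|_\G\ll\theta'|_\G$ on $A$. The \emph{pasting of $\theta'$ into $\theta$ on $A$} is the probability measure
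\[\psi(C)=E_\theta\big[I_AE_{\theta'}[I_C|\G]+I_{A^c}I_C\big].\]
We write $\Theta^\G$ for the smallest set which contains $\Theta$ and is closed under this operation, and call $\Theta$ \emph{$\G$-stable} if $\Theta^\G=\Theta$.
\end{definition}
When minimal supports exist, the condition on $A$ says that $A\subseteq S_\theta\cap S_{\theta'}$ up to a $\theta$-null set, so we recover the pasting of \cite{Cohen}. In general $\psi|_\G=\theta|_\G$, $\psi\ll\theta+\theta'$ and, for $X\geq0$,
\begin{equation}\label{eq:paste}
E_\psi[X|\G]=I_AE_{\theta'}[X|\G]+I_{A^c}E_\theta[X|\G]\qquad\psi\text{-a.s.}
\end{equation}
The use of pasting to obtain directed families in the next proof is standard, see Delbaen \cite{Delbaen} and Nutz and Soner \cite{NS}.

\begin{theorem}\label{thm:pasting}
Write $\Theta(\theta)=\{\psi\in\Theta:\psi|_\G=\theta|_\G\}$.
\begin{enumerate}[(i)]
\item If $\E$ is $\G$-consistent, then $\E(X)=\sup_{\psi\in\Theta^\G}E_\psi[X]$ for all $X\in L^1(\E;\F)$.
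\item If $\Theta$ is $\G$-stable and has the aggregation property on $\G$, then $\E$ is $\G$-consistent, and
\begin{equation}\label{eq:local}
\E_\G(X)=\esssup[\theta]_{\psi\in\Theta(\theta)}E_\psi[X|\G]\qquad\theta\text{-a.s.\ for all }\theta\in\Theta.
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{(i)} Each $\psi\in\Theta^\G$ is absolutely continuous with respect to a finite sum of members of $\Theta$, so $\F^\Theta\subseteq\F^\psi$. Also $\psi|_\G\in\Theta|_\G$. The inequality $E_\psi[X|\G]\leq\E_\G(X)$ $\psi$-a.s.\ holds for $\psi\in\Theta$ by Theorem \ref{thm:rep}, and is preserved under pasting by (\ref{eq:paste}). (Apply this first to $|X|$, to see that $X$ is $\psi$-integrable.) Hence $E_\psi[X]\leq\E(\E_\G(X))=\E(X)$ for all $\psi\in\Theta^\G$. The reverse inequality for the supremum holds as $\Theta\subseteq\Theta^\G$.

\emph{(ii)} Let $Y^\theta$ be a $\G$-measurable version of the right side of (\ref{eq:local}). For $\psi,\psi'\in\Theta(\theta)$, pasting $\psi'$ into $\psi$ on $\{E_{\psi'}[X|\G]>E_\psi[X|\G]\}$ shows that the family defining $Y^\theta$ is upward directed. By monotone convergence,
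\[E_\theta[Y^\theta]=\sup_{\psi\in\Theta(\theta)}E_\psi[X]\leq\E(X).\]

Given $\theta,\theta'\in\Theta$, let $A\in\G$ be the set where $\theta|_\G$ and $\theta'|_\G$ both have positive density with respect to their sum. The two restrictions are equivalent on $A$, and $A$ carries their minimum. Pasting any $\psi'\in\Theta(\theta')$ into $\theta$ on $A$ gives a member of $\Theta(\theta)$, so $Y^\theta\geq E_{\psi'}[X|\G]$ a.e.\ on $A$. Hence $Y^\theta\geq Y^{\theta'}$ a.e.\ on $A$, and by symmetry $\{Y^\theta\}$ is compatible.

Let $Y$ aggregate this family. Then $Y$ is a majorant and $\E(Y)\leq\E(X)$. Any majorant is $\theta$-a.s.\ above $E_\psi[X|\G]$ for each $\psi\in\Theta(\theta)$, hence above $Y^\theta$. So $Y=X^*$, and Theorem \ref{thm:rep} applies.
\end{proof}

\section{The Hahn property}
\begin{definition}[Cohen \cite{Cohen}]
The set $\Theta$ has the \emph{Hahn property on $\G$} if there is a set $\Phi$ of probability measures on $\G$, with $\G^\Phi=\G^\Theta$ and with the same polar sets as $\Theta|_\G$, together with disjoint sets $S_\phi\in\G^\Theta$ such that $\phi(S_\phi)=1$ for $\phi\in\Phi$.
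\end{definition}
In the form recorded in \cite{KK} there is a further clause, that a measurable set is $\theta$-null whenever its intersection with each $S_\phi$ is. This follows from condition (v) of Theorem \ref{thm:equiv}, so our results hold for either form.

Write $\cont$ for the cardinality of the continuum. We shall assume that
\begin{equation}\label{eq:small}
\Theta|_\G\text{ has at most }\cont\text{ elements, and each }L^1(\Omega,\G,\theta)\text{ is separable.}
\end{equation}
This holds for every $\Theta$ and every $\G\subseteq\F$ when $\F$ is countably generated, for example when $\F$ is the Borel $\sigma$-algebra of a Polish space.

\subsection{The essential supremum}
Let $\Alg$ be the Boolean algebra of $\G^\Theta$ modulo polar sets. Countable suprema in $\Alg$ are given by unions, so each $\theta\in\Theta$ is countably additive on $\Alg$. The main step is to show that, when arbitrary suprema exist, each $\theta$ respects them. The link between this question and measures defined on power sets is classical (see \cite[363S]{Fremlin}, and compare \cite{LMS}). Rather than assuming that such measures do not exist, we use the following result.

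\begin{theorem}[Gitik and Shelah \cite{GS}, see {\cite[543F]{Fremlin}}]\label{thm:GS}
If $\nu$ is an atomless probability measure defined on all subsets of a set, then $L^1(\nu)$ is not separable.
\end{theorem}

\begin{lemma}\label{lem:additive}
Suppose (\ref{eq:small}) holds and $\Alg$ is complete. If $\{a_i\}_{i\in I}$ are disjoint nonzero elements of $\Alg$, then $|I|\leq\cont$ and
\[\theta\Big(\sup_{i\in I}a_i\Big)=\sum_{i\in I}\theta(a_i)\qquad\text{for all }\theta\in\Theta.\]
Moreover, every $\theta\in\Theta$ has a minimal support.
\end{lemma}
\begin{proof}
Each $a_i$ is charged by some measure in $\Theta|_\G$, and each measure charges only countably many $a_i$. So $|I|\leq\cont$, and we may take $I\subseteq[0,1]$.

Fix $\theta$. Removing countably many indices, we may assume $\theta(a_i)=0$ for all $i$. For $J\subseteq I$ put $a_J=\sup_{i\in J}a_i$. The map $J\mapsto a_J$ preserves unions and, by the distributive law $a\wedge\sup_i a_i=\sup_i(a\wedge a_i)$, it preserves disjointness. Hence $\nu(J)=\theta(a_J)$ is a finite measure on all subsets of $I$, and
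\[\nu(J\triangle J')=\theta(a_J\triangle a_{J'}).\]
The measure algebra of $\nu$ thus embeds isometrically in that of $\theta|_\G$, so $L^1(\nu)$ is separable. As $\nu$ vanishes on points, $x\mapsto\nu(J\cap[0,x])$ is continuous for every $J$, so $\nu$ is atomless. By Theorem \ref{thm:GS}, $\nu(I)=0$, as required.

Finally, take a maximal disjoint family of nonzero $\theta$-null elements of $\Alg$. Its supremum is $\theta$-null, and by maximality the complement of the supremum contains no nonzero $\theta$-null element. This complement is a minimal support.
\end{proof}

\subsection{Necessity of the Hahn property}
The Hahn property depends only on $\Theta|_\G$, whereas consistency also depends on what happens after $\G$ (and is trivial if $\G=\F$). To compare the two, we call a set $\Psi$ of probability measures on $(\Omega\times[0,1],\G\otimes\B([0,1]))$ an \emph{extension of $\Theta|_\G$} if its set of first marginals is $\Theta|_\G$. We put $\tilde\G=\{A\times[0,1]:A\in\G\}$.

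\begin{theorem}\label{thm:equiv}
Suppose $\F$ is countably generated, or more generally that (\ref{eq:small}) holds. The following are equivalent.
\begin{enumerate}[(i)]
\item $\Theta$ has the Hahn property on $\G$.
\item Every family of $\G^\Theta$-measurable functions has a quasi-sure essential supremum.
\item $\Theta$ has the aggregation property on $\G$.
\item Every $\tilde\G$-stable extension of $\Theta|_\G$ defines a $\tilde\G$-consistent sublinear expectation.
\item There are disjoint sets $T_i\in\G$ and measures $\theta_i\in\Theta$ with $\theta_i(T_i)>0$, such that every $\theta\in\Theta$ satisfies $\sum_i\theta(T_i)=1$ and $\theta|_\G\ll\theta_i|_\G$ on each $T_i$.
\end{enumerate}
In this case every $\theta\in\Theta$ has a minimal support, and every $X\in L^1(\E;\F)$ has an envelope.
\end{theorem}
\begin{proof}
We show that (v) implies the other conditions, that each of them makes $\Alg$ complete, and that completeness implies (v). The last assertion then follows from Lemma \ref{lem:additive} and Remark \ref{rem:same}.

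\emph{(v) implies (i).} Let $\phi_i$ be the measure $I_{T_i}\theta_i/\theta_i(T_i)$ on $\G$, with support $T_i$. Then $\phi_i\ll\theta_i|_\G$, and each $\theta|_\G$ is absolutely continuous with respect to a countable mixture of the $\phi_i$. So the two families have the same polar sets and the same completion.

\emph{(v) implies (iii) and (iv).} Given a compatible family, put $Y=X^{\theta_i}$ on $T_i$ and $Y=0$ off $\bigcup_iT_i$. On $T_i$, the measure $\theta|_\G$ is equivalent to $\theta|_\G\wedge\theta_i|_\G$, so $Y=X^\theta$ $\theta$-a.s.\ there. As countably many $T_i$ carry $\theta$, we have $Y=X^\theta$ outside a $\theta$-null set in $\G$. In particular $Y$ is $\G^\Theta$-measurable, which proves (iii). Any extension satisfies (v) on $\tilde\G$, with the sets $T_i\times[0,1]$. It therefore has the aggregation property, and (iv) follows from Theorem \ref{thm:pasting}(ii).

\emph{Each of (i) and (iii) implies (ii).} Let $\X$ be the given family. Under (i) we argue as in \cite{Cohen}. Let $Z$ equal $\esssup[\phi]\,\X$ on $S_\phi$ and $0$ off $\bigcup_\phi S_\phi$. Then $Z$ is $\G^\Phi$-measurable and is an essential supremum under every $\phi$, hence quasi-surely. Under (iii), note that an essential supremum under one measure is also an essential supremum under any absolutely continuous measure. The family $\{\esssup[\theta]\,\X\}_\theta$ is therefore compatible, and its aggregate is the required function.

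\emph{Each of (ii) and (iv) implies that $\Alg$ is complete.} Let $\mathcal A\subseteq\G^\Theta$ be nonempty. Under (ii), if $Z$ is the essential supremum of $\{I_A\}_{A\in\mathcal A}$, then $\{Z\geq1\}$ is the supremum of $\mathcal A$.

Now assume (iv). For each measure in $\Theta|_\G$, choose a countable subfamily of $\mathcal A$ whose union almost surely contains each member of $\mathcal A$. Together these have the same upper bounds in $\Alg$ as $\mathcal A$, so we may assume $\mathcal A=\{A_r:0<r\leq1\}$. Put $A_0=\Omega$. Let $\Psi$ consist of the laws $\theta^g$ of $(\omega,g(\omega))$ under $\theta\in\Theta$, where $g:\Omega\to[0,1]$ is $\G$-measurable, takes finitely many values and satisfies $\omega\in A_{g(\omega)}$ $\theta$-a.s. Pasting $(\theta')^{g'}$ into $\theta^g$ on $A\times[0,1]$ gives $\theta^{g''}$ with $g''=I_Ag'+I_{A^c}g$, and this belongs to $\Psi$ since $\theta|_\G\ll\theta'|_\G$ on $A$. So $\Psi$ is a $\tilde\G$-stable extension.

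By (iv) and Theorem \ref{thm:rep}, the variable $X(\omega,r)=I_{\{r>0\}}$ has an envelope $Z$ for $\Psi$. For each $\theta$, $Z$ agrees with a $\G$-measurable function of $\omega$ outside a set $N\times[0,1]$, where $N\in\G$ is $\theta$-null. Hence $Z_0=Z(\cdot,0)$ is $\G^\Theta$-measurable and $Z=Z_0$ q.s. Now $E_{\theta^g}[X|\tilde\G]=I_{\{g>0\}}$. Taking $g=rI_{A'}$, where $A'\in\G$ is a subset of $A_r$ of the same $\theta$-measure, shows that $\{Z_0\geq1\}$ is an upper bound for $\mathcal A$. If $C$ is another, then $I_{C\times[0,1]}$ is a majorant of $X$, so $\{Z_0\geq1\}\subseteq C$ q.s.

\emph{Completeness of $\Alg$ implies (v).} Let $s_\theta\in\Alg$ be the minimal support given by Lemma \ref{lem:additive}. Then $\sup_\theta s_\theta=1$, as its complement is null for every $\theta$. Well-order $\Theta$, and let $\{e_i\}_{i\in I}$ list the nonzero elements of the form $s_\theta\setminus\sup_{\psi<\theta}s_\psi$, with $\theta_i$ the corresponding measures. The $e_i$ are disjoint and have supremum $1$.

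To choose disjoint representatives we use an idea of McShane \cite{McShane}, which is also used in \cite{DePauw}. By Lemma \ref{lem:additive} we may take $I\subseteq\{0,1\}^\N$. Let $C_n\in\G^\Theta$ represent $\sup\{e_i:i(n)=1\}$, and put
\[T_i'=\{\omega:I_{C_n}(\omega)=i(n)\text{ for all }n\}\in\G^\Theta.\]
These sets are disjoint, and the class of $T_i'$ contains $e_i$. Since $\sup_ie_i=1$, this class equals $e_i$. Lemma \ref{lem:additive} gives $\sum_i\theta(T_i')=1$ for every $\theta$. As $e_i\leq s_{\theta_i}$, every $\theta_i$-null subset of $T_i'$ in $\G^\Theta$ is polar, and in particular $\theta_i(T_i')>0$. It remains to take for $T_i\in\G$ a subset of $T_i'$ of the same $\theta_i$-measure.
\end{proof}

\begin{example}
Both parts of (\ref{eq:small}) play a role. For the first we use Fremlin's example \cite[216E]{Fremlin}. Let $|I|=\cont^+$, and let $\G$ be the product $\sigma$-algebra on $\Omega=\{0,1\}^{2^I}$, whose coordinates are indexed by the sets $J\subseteq I$. Let $\Theta$ consist of the point masses at $x_i=(I_J(i))_J$ for $i\in I$. Any values $v_i$ at the points $x_i$ are aggregated by $\sup\{q\in\mathbb Q:\omega_{\{i:v_i>q\}}=1\}$. However, there are $\cont^+$ q.s.\ disjoint nonpolar sets, so the Hahn property would require $|\Phi|>\cont$. This is impossible, as $\G$ contains no disjoint family of more than $\cont$ nonempty sets.

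For the second, suppose there is a probability measure $\nu$ on all subsets of $[0,1]$ which vanishes on points. Then the family consisting of $\nu$ and the point masses satisfies (i) and (ii), but the compatible family $X^\nu=1$, $X^{\delta_x}=0$ cannot be aggregated.
\end{example}

\subsection{A criterion in terms of single measures}
Let $\covM$ be the least number of meagre sets needed to cover $\R$, or equivalently $\N^\N$. Then $\aleph_1\leq\covM\leq\cont$, and $\covM=\cont$ under the continuum hypothesis or Martin's axiom (see \cite{BJ}). The next lemma is known, see Bartoszy\'nski and Shelah \cite{BS}, and we include its short proof.

\begin{lemma}\label{lem:compact}
Let $\mu$ be a Borel probability measure on $\{0,1\}^\N$. A union of fewer than $\covM$ compact $\mu$-null sets is contained in a Borel $\mu$-null set.
\end{lemma}
\begin{proof}
For each $n$, let $\{U^n_k\}_{k\in\N}$ list the clopen sets of measure less than $2^{-n}$. A compact null set $C$ lies in some $U^n_k$ for every $n$, so
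\[\{g\in\N^\N:C\subseteq U^n_{g(n)}\text{ for infinitely many }n\}\]
is a dense $G_\delta$ set. Fewer than $\covM$ such sets have a common point $g$, and $\limsup_nU^n_{g(n)}$ is null by the Borel--Cantelli lemma.
\end{proof}

Under the continuum hypothesis, it is a classical device to make supports disjoint by transfinite recursion (see \cite{DePauw}). Keeping the supports $\sigma$-compact allows us to assume less.

\begin{theorem}\label{thm:criterion}
Suppose $\G$ is countably generated and $\Theta|_\G$ has at most $\covM$ elements. Then $\Theta$ has the Hahn property on $\G$ if and only if each $\theta\in\Theta$ has a minimal support on $\G$.
\end{theorem}
\begin{proof}
Necessity is part of Theorem \ref{thm:equiv}. For sufficiency, use the indicators of a generating sequence to write $\G=\pi^{-1}(\B(\{0,1\}^\N))$ for a map $\pi:\Omega\to\{0,1\}^\N$. Enumerate $\Theta|_\G$ as $\{\theta_\xi\}_{\xi<\kappa}$ with $\kappa\leq\covM$. Put $\mu_\xi=\theta_\xi\circ\pi^{-1}$, and choose Borel sets $S_\xi$ such that $\pi^{-1}(S_\xi)$ is a minimal support of $\theta_\xi$. We construct disjoint $\sigma$-compact sets $R_\xi\subseteq S_\xi$ with
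\[\sum_{\eta\leq\xi}\mu_\xi(R_\eta)=1.\]
At stage $\xi$, only countably many earlier $R_\eta$ have positive $\mu_\xi$-measure. Let $P$ be their union. The remaining earlier $R_\eta$ are made up of fewer than $\covM$ compact null sets, so by Lemma \ref{lem:compact} they lie in a Borel $\mu_\xi$-null set $N$. Take for $R_\xi$ a $\sigma$-compact subset of $S_\xi\setminus(P\cup N)$ of the same $\mu_\xi$-measure.

Put $T_\xi=\pi^{-1}(R_\xi)$. Those $T_\xi$ with $\theta_\xi(T_\xi)=0$ are polar, and the others satisfy Theorem \ref{thm:equiv}(v).
\end{proof}

\section{Uncertain volatility}
Let $\Omega$ be the space of continuous paths $[0,\infty)\to\R^d$ starting at zero, with canonical process $B$, raw filtration $\F_t=\sigma(B_s:s\leq t)$ and $\F=\F_\infty$. Let $\Pm$ be the convex set of laws under which $B$ is a local martingale, and $\Pe$ the set of its extreme points. These are the laws under which $B$ has the predictable representation property and the initial $\sigma$-algebra is trivial (see \cite[Section V.4]{RY}).

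For $d=1$ and fixed $0<\underline\sigma<\overline\sigma<\infty$, there are two usual choices of test measures for the $G$-expectation. In the weak formulation we take
\[\Theta_W=\{\theta\in\Pm:\underline\sigma^2dt\leq d\langle B\rangle_t\leq\overline\sigma^2dt\quad\theta\text{-a.s.}\}.\]
In the strong formulation we take the set $\Theta_S\subseteq\Theta_W$ of laws of $\int\sigma\,dW$, where $W$ is a Brownian motion and $\sigma$ is any $[\underline\sigma,\overline\sigma]$-valued process which is progressive for the augmented filtration of $W$.

\subsection{Supports of extremal laws}
Let $\tau_n=\inf\{t:|B_t|\geq n\}$, and let $\K$ be the linear span of the functions
\[h\,(B^j_{t\wedge\tau_n}-B^j_{s\wedge\tau_n}),\]
where $s<t<\infty$, $n\geq1$, $j\leq d$ and $h$ is bounded and $\F_s$-measurable. A law belongs to $\Pm$ exactly when it gives every $K\in\K$ mean zero. Stopping the increments of $B$ at time $u$ associates with $K$ a bounded adapted process $K_u$, with $K_0=0$ and $K_\infty=K$. All its paths are continuous, and it is a martingale under every law in $\Pm$.

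The next proof combines Douglas' characterisation of extremal measures \cite{Douglas} with an application of Fatou's lemma of the kind used in pathwise superhedging, as in Vovk \cite{Vovk}.

\begin{lemma}\label{lem:support}
For $\theta\in\Pe$ and $0\leq t\leq\infty$ there is $S_{\theta,t}\in\F_t$ such that $\theta(S_{\theta,t})=1$ and
\begin{equation}\label{eq:dominate}
\psi(A\cap S_{\theta,t})\leq\theta(A)\qquad\text{for all }\psi\in\Pm,\ A\in\F_t.
\end{equation}
In particular, any $\theta,\theta'\in\Pe$ agree on $\F_t$-measurable subsets of $S_{\theta,t}\cap S_{\theta',t}$.
\end{lemma}
\begin{proof}
The space $\R+\K$ is dense in $L^1(\theta)$. Otherwise the Hahn--Banach theorem gives a nonzero $g\in L^\infty(\theta)$ with $|g|\leq1$ which annihilates it, and $\theta$ is the midpoint of the distinct laws $(1\pm g)\theta\in\Pm$.

Fix $A\in\F_t$. For $n\geq1$ choose $M^n=c_n+K^n\in\R+\K$ with $E_\theta|M^n-I_A|\leq4^{-n}$, and write $M^n_u=c_n+K^n_u$. By the martingale property,
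\[|c_n-\theta(A)|\leq4^{-n},\qquad E_\theta|M^n_t-I_A|\leq4^{-n}.\]
Let $\rho_n=\inf\{u:M^n_u\leq-2^{-n}\}$, and put
\[Z^A_n=M^n_{t\wedge\rho_n}+2^{-n}.\]
This is $\F_t$-measurable, and is nonnegative on every path, by continuity and because $c_n>-2^{-n}$. Doob's inequality gives $\theta(\rho_n<\infty)\leq2^nE_\theta[(M^n)^-]\leq2^{-n}$. Hence $Z^A_n\to I_A$ $\theta$-a.s., by the Borel--Cantelli lemma. On the other hand, for \emph{every} $\psi\in\Pm$, optional stopping gives $E_\psi[Z^A_n]=c_n+2^{-n}\to\theta(A)$.

Let $S_{\theta,t}$ be the set on which $Z^A_n\to I_A$ for all $A$ in a fixed countable algebra generating $\F_t$. Then $\theta(S_{\theta,t})=1$ and, for $A$ in this algebra, Fatou's lemma gives
\[\psi(A\cap S_{\theta,t})\leq E_\psi[\liminf_nZ^A_n]\leq\theta(A).\]
The monotone class theorem extends this to all $A\in\F_t$.
\end{proof}

For $\Theta_S$ and $\Theta_W$, versions of the following lemma are in \cite{STZ, NS, NvH}. We check it for the form of pasting used here.

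\begin{lemma}\label{lem:stable}
We have $\Theta_S\subseteq\Pe$. The sets $\Pm$, $\Theta_W$, $\Pe$ and $\Theta_S$ are $\F_t$-stable for every $t$.
\end{lemma}
\begin{proof}
If $X=\int\sigma\,dW$ is as in the definition of $\Theta_S$, then $W=\int(d\langle X\rangle/dt)^{-1/2}dX$, so $X$ and $W$ generate the same augmented filtration. Hence $X$ inherits the predictable representation property and the trivial initial $\sigma$-algebra, and its law is extremal.

Let $\psi$ be the pasting of $\theta'\in\Pm$ into $\theta\in\Pm$ on $A\in\F_t$. By (\ref{eq:paste}), $E_\psi[K]=E_\theta[K_t]=0$ for $K\in\K$, so $\psi\in\Pm$. As $\psi\ll\theta+\theta'$, bounds on the quadratic variation are preserved, so $\Theta_W$ is also stable.

Suppose $\theta,\theta'\in\Pe$. Removing a $\theta$-null set, we may assume $A\subseteq S_{\theta,t}\cap S_{\theta',t}$. Then $I_A\theta=I_A\theta'$ on $\F_t$, and so $\psi=I_A\theta'+I_{A^c}\theta$. Let $\psi=(\psi_1+\psi_2)/2$ with $\psi_k\in\Pm$. Then $\psi_k(S_{\theta,t})=1$, so $\psi_k=\theta$ on $\F_t$ by (\ref{eq:dominate}). The measures $I_A\psi_k+I_{A^c}\theta'$ are thus pastings, so they belong to $\Pm$. Their midpoint is $\theta'$, whence $I_A\psi_k=I_A\theta'$. In the same way $I_{A^c}\psi_k=I_{A^c}\theta$. So $\psi_k=\psi$, and $\psi\in\Pe$.

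Finally, let $\theta,\theta'$ be the laws of $X=\int\sigma\,dW$ and $X'=\int\sigma'dW$, with $A$ as in the previous paragraph. Write $X^t$ for $X$ stopped at $t$. Constructing $\int(d\langle B\rangle/dt)^{-1/2}dB$ under $(\theta+\theta')/2$ gives one $\F_t$-measurable map which recovers $W^t$ a.s.\ from both $X$ and $X'$. Since $I_A\theta=I_A\theta'$ on $\F_t$,
\[E[f(W^t,X^t)I_A(X)]=E[f(W^t,(X')^t)I_A(X')]\]
for all Borel $f\geq0$. Now $X^t$ is a.s.\ a Borel function of $W^t$. Taking for $f$ the indicator of the complement of its graph shows that $(X')^t=X^t$ a.s.\ on $\{X'\in A\}$. By symmetry the same holds on $D=\{X\in A\}$, so these two events agree a.s. The volatility $\sigma+(\sigma'-\sigma)I_DI_{(t,\infty)}$ therefore produces $X'$ on $D$ and $X$ off $D$, a process with law $\psi$.
\end{proof}

\subsection{Aggregation without separability}
\begin{theorem}\label{thm:positive}
Let $\Theta\subseteq\Pe$ be nonempty with $|\Theta|\leq\covM$, which is no restriction if $\covM=\cont$.
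\begin{enumerate}[(i)]
\item $\Theta$ has the Hahn and aggregation properties on $\F_t$, for every $0\leq t\leq\infty$.
\item The family $\{e^{-t}dt\otimes\theta\}_{\theta\in\Theta}$ has these properties on the predictable $\sigma$-algebra of $(0,\infty)\times\Omega$.
\item If $\Theta$ is $\F_t$-stable for every $t$, then $\E$ is $\F_t$-consistent for every $t$. The conditional expectations $\E_t$ are defined on all of $L^1(\E;\F)$, are given by (\ref{eq:local}), and satisfy $\E_s\circ\E_t=\E_s$ q.s.\ for $s\leq t$.
\end{enumerate}
In particular, if $\covM=\cont$, all these conclusions hold for $\Pe$ and for $\Theta_S$.
\end{theorem}
\begin{proof}
Each $\F_t$ is countably generated, and $S_{\theta,t}$ is a minimal support by (\ref{eq:dominate}). So (i) follows from Theorems \ref{thm:criterion} and \ref{thm:equiv}.

The predictable $\sigma$-algebra is generated by the sets $(q,\infty)\times A$ with $q\geq0$ rational and $A\in\F_q$, so it is also countably generated. It contains
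\[\hat S_\theta=\{(t,\omega):\omega\in S_{\theta,q}\text{ for all rational }q\in[0,t)\},\]
which has full measure under $e^{-t}dt\otimes\theta$. The $t$-section of $\hat S_\theta$ satisfies (\ref{eq:dominate}) for $A\in\bigcup_{q<t}\F_q$, hence for $A\in\F_{t-}$. Sections of predictable sets lie in $\F_{t-}$, so integrating in $t$ shows that $\hat S_\theta$ is a minimal support. This gives (ii) as before.

Part (iii) follows from (i), Theorem \ref{thm:pasting}(ii) and Corollary \ref{cor:tower}, and the last assertion from Lemma \ref{lem:stable}.
\end{proof}

\begin{remark}
Continuity of the paths cannot be dropped. In discrete time, let $\theta$ be the law of a simple random walk, and let $\omega$ be one of its paths. Consider the martingale which follows $\omega$ at step $n$ with probability $1-2^{-n}$, and otherwise makes one compensating jump and stops. Its law is extremal, as each step has at most two outcomes, and it charges the $\theta$-null set $\{\omega\}$. So $\theta$ has no minimal support on $\F_\infty$ among the extremal martingale laws, and aggregation fails by Theorem \ref{thm:equiv}.
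\end{remark}

\subsection{Independence from ZFC}
Let $\nonN$ be the least cardinality of a set of positive outer Lebesgue measure, and $\covN$ the least number of null sets covering $[0,1]$. These are the same for the square as for the interval, the two measure spaces being isomorphic. A set is \emph{universally null} if it is null for every atomless finite Borel measure. Such a set is universally measurable. We use the theorem of Grzegorek \cite{Grz} (see also \cite[\S439]{Fremlin}) that $[0,1]$ has a universally null subset of cardinality $\nonN$.

\begin{theorem}\label{thm:negative}
Let $d=1$, $0<t<\infty$ and $\Theta_S\subseteq\Theta\subseteq\Pm$. Suppose that either
\begin{enumerate}[(a)]
\item $\nonN<\covN$, or
\item $\Theta_W\subseteq\Theta$.
\end{enumerate}
Then there is a universally measurable set $C$ such that $I_C$ has no envelope on $\F_t$. Consequently $\E$ is not $\F_t$-consistent, and $\Theta$ has none of the properties in Theorem \ref{thm:equiv} on $\F_t$.
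\end{theorem}
\begin{proof}
The last assertion follows from the first by Theorems \ref{thm:rep} and \ref{thm:equiv}. Brownian scaling preserves $\Theta_S$, $\Theta_W$ and $\Pm$, so we may take $t=2$.

\emph{The measures.} Let $\T=[0,1)$, with addition modulo one and Lebesgue measure. Put $\sigma(y)=\underline\sigma+y(\overline\sigma-\underline\sigma)$, and let $F$ be the standard normal distribution function. Construct a Brownian motion $W$ on the probability space $\T^2$ with $F(W_1(q))=q_1$ for a.e.\ $q=(q_1,q_2)$, using $q_2$ to generate the bridge on $[0,1]$ and the later increments. For $y,z\in\T$, let $\gamma(q,y,z)\in\Omega$ be the path whose increments are those of $W(q)$ multiplied by $\underline\sigma$ on $[0,1]$, by $\sigma(y)$ on $[1,2]$ and by $\sigma(z)$ on $[2,\infty)$. For $y,z,b\in\T$ define
\[\alpha_{y,z}=\text{law of }q\mapsto\gamma(q,y,z),\qquad\beta_b=\text{law of }q\mapsto\gamma(q,q_1+b,0).\]
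These belong to $\Theta_S$ and agree on $\F_1$. They therefore all give full measure to the set $S=S_{\alpha_{0,0},1}$ of Lemma \ref{lem:support}.

Put $U=F(B_1/\underline\sigma)$. For $k=2,3$, define an $\F_k$-measurable variable $V_k\in\T$ by requiring $\sigma(V_k)^2$ to be the limit superior of the sums of squared increments of $B$ along the dyadic partitions of $[k-1,k]$, with $V_k=0$ if there is no such value. For a.e.\ $q$ and all $y,z$, the value of $(U,V_2,V_3)$ at $\gamma(q,y,z)$ is $(q_1,y,z)$. By (\ref{eq:dominate}),
\begin{equation}\label{eq:noatoms}
\psi(S\cap\{U=u\})=0\qquad\text{for all }\psi\in\Pm,\ u\in\T.
\end{equation}

\emph{The payoff.} Let $Y\subseteq\T$ be a set with $|Y|\leq\nonN$, to be chosen below. By Grzegorek's theorem there is an injection $h:Y\to\T$ with universally null range. Its graph $\Gamma$ is universally null. Indeed, let $\mu$ be an atomless finite Borel measure on $\T^2$, and $Q$ the countable set of atoms of its second marginal. Then $h(Y)\setminus Q$ is null for that marginal, while $\Gamma\cap(\T\times Q)$ is countable. It follows that
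\[C=S\cap\{(V_2,V_3)\in\Gamma\}\]
is universally measurable. For $b\in\T$ put $D_b=\{V_2=U+b\}\in\F_2$. By (\ref{eq:noatoms}), the law of $(V_2,V_3)$ under $I_{S\cap D_b}\psi$ is atomless for every $\psi\in\Pm$. Hence $C\cap D_b$ is polar.

Suppose $I_C$ has an envelope $Z$ on $\F_2$, and put $A=\{Z\geq1\}\in\F_2^\Theta$. If $D\in\F_2$ and $C\cap D$ is polar, then $I_{D^c}$ is a majorant, so $A\cap D$ is polar. We apply this to $D_b$, which carries $\beta_b$, and for $y\notin Y$ to $\{V_2=y\}$, which carries $\alpha_{y,0}$. For $y\in Y$ we have $\alpha_{y,h(y)}(C)=1$, so $\alpha_{y,h(y)}(A)=1$, and this measure agrees with $\alpha_{y,0}$ on $\F_2^\Theta$. Altogether,
\begin{equation}\label{eq:separate}
\alpha_{y,0}(A)=I_Y(y),\qquad\beta_b(A)=0\qquad\text{for all }y,b\in\T.
\end{equation}

\emph{Case (a).} We adapt the `vertical-horizontal method' of \cite{DePauw}, which De Pauw attributes to Fremlin. Take a non-null set $H\subseteq\T^2$ of cardinality $\nonN$, and let $Y=\{p_1:p\in H\}$. For each $p\in H$, the set
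\[N_p=\{q\in\T^2:\gamma(p+q,p_1,0)\notin A\}\]
is null, by (\ref{eq:separate}) and translation invariance. There are fewer than $\covN$ of these sets, so some $q^*$ lies in none of them. Put $b=-q^*_1$. A point $q=p+q^*$ with $p\in H$ satisfies $q_1+b=p_1$, and so
\[\{q:\gamma(q,q_1+b,0)\in A\}\supseteq H+q^*.\]
The right side is not null, which contradicts $\beta_b(A)=0$.

\emph{Case (b).} Every non-null set has a nonmeasurable subset, so we may take $Y$ to be Lebesgue nonmeasurable. The mixture $\alpha=\int_\T\alpha_{y,0}\,dy$ belongs to $\Theta_W\subseteq\Theta$. Hence there are Borel sets $A'\subseteq A\subseteq A''$ with $\alpha(A''\setminus A')=0$. By (\ref{eq:separate}), $I_Y$ agrees a.e.\ with the Borel function $y\mapsto\alpha_{y,0}(A')$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:independent}
Suppose ZFC is consistent. Let $d=1$, $0<t<\infty$, and let $\Theta$ be $\Theta_S$ or $\Pe$. Then the Hahn property on $\F_t$, the aggregation property on $\F_t$ and the $\F_t$-consistency of $\E$ are each independent of ZFC. Furthermore, ZFC proves the Hahn property for all subsets of $\Pe$ of cardinality at most $\aleph_1$, but not for all those of cardinality at most $\aleph_2$.
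\end{corollary}
\begin{proof}
Under the continuum hypothesis, Theorem \ref{thm:positive} applies. Adding $\aleph_2$ random reals to a model of the continuum hypothesis gives $\nonN=\aleph_1$ and $\covN=\cont=\aleph_2$ (see \cite[Chapter 7]{BJ}). There Theorem \ref{thm:negative}(a) applies, and $|\Theta|=\aleph_2$. Finally, $\aleph_1\leq\covM$ is a theorem of ZFC.
\end{proof}

\begin{remark}
The payoff in case (a) can be only slightly more complicated than those handled in \cite{NvH, NN}, which include indicators of analytic sets. Add $\aleph_2$ random reals to the constructible universe $L$. Then $H=\T^2\cap L$ is non-null and has cardinality $\aleph_1$ (see \cite{BJ}). The set $Y=\T\cap L$ is $\Sigma^1_2$, so by Kond\^o's uniformisation theorem it is the domain of a function $h$ with coanalytic graph $\Gamma$ (see \cite[Chapter 25]{Jech}). Being universally measurable and of cardinality less than $\cont$, $\Gamma$ is universally null, which is all the proof requires. In this model, therefore, $C$ can be taken coanalytic.
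\end{remark}

\begin{remark}
As $\Theta_W$ is stable, case (b) shows in ZFC that stability alone does not give consistency, even for the $G$-expectation. Related obstructions in \cite[Section 5.4]{NvH} and \cite{Bartl} use a nonmeasurable projection of a coanalytic set, whose existence cannot be proved in ZFC. When $\covM=\cont$, the strong formulation is consistent on all integrable random variables and the weak formulation is not.
\end{remark}

\section{Conclusion}
The dual representation of a conditional sublinear expectation follows from consistency alone. The Hahn property is what is needed to construct such expectations, and on countably generated spaces it is equivalent both to aggregation and to the existence of essential suprema.

For extremal laws of continuous local martingales, minimal supports always exist, and whether they can be made disjoint is a question of set theory. The answer is positive if $\covM=\cont$ and negative if $\nonN<\covN$. These two hypotheses do not exhaust the possibilities, and we have not determined the answer in the remaining models of ZFC.

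\end{document}
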